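# The Martin boundary of a harmonic manifold, after Newton and Nelson

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zimmer proved that the Martin and Busemann compactifications of a non-flat, non-compact, simply connected harmonic manifold coincide, and that its harmonic measures are the visual measures. We give a short proof. The harmonic measures are identified by Newton's shell theorem, and the boundary points are shown to be minimal by Nelson's nested-balls argument. No curvature bounds, heat kernels, Patterson construction or prior regularity theory of Busemann functions are needed. We also give short proofs that non-flatness implies positive entropy, and of Zimmer's two results on finite volume quotients.

## 1. Introduction

A complete Riemannian manifold is *harmonic* if its small geodesic spheres have constant mean curvature. Throughout, $X$ is a non-compact, simply connected harmonic manifold of dimension $n\ge2$, with base point $o$ and volume entropy $h$.

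For a unit vector $v\in S_pX$, let $\gamma_v$ be the geodesic with initial velocity $v$, and put
$$b_v(x)=\lim_{r\to\infty}\big(d(x,\gamma_v(r))-r\big),\qquad \Phi_p(v)=b_v-b_v(o).$$
The limit exists by the triangle inequality. Let $\lambda_p$ be Lebesgue measure on $S_pX$, normalized to have mass one. Write $\partial\hat X$ and $\partial_\Delta X$ for the Busemann and Martin boundaries, whose definitions are recalled in Section 2.

**Theorem 1** (Zimmer [Z, Theorem 1.1]). *If $X$ is not flat, the identity of $X$ extends to a homeomorphism from the Busemann compactification to the Martin compactification. On the boundary it is given by $\xi\mapsto e^{-h\xi}$. Under this identification, the harmonic measures are $\mu_p=(\Phi_p)_*\lambda_p$.*

### Previous proofs

Zimmer obtains the Green function from a spectral estimate and Szabó's theorem that the heat kernel is radial. He compares the two compactifications through gradients, using bounds on curvature and on Hessians of distance functions. He parametrizes the boundary by a sphere, using the regularity and continuity theorems of Ranjan and Shah [RS2]. Minimality is deduced from this parametrization and the Martin representation. Finally, he identifies the harmonic measure by a Patterson construction, together with an action of the orthogonal group on the compactification.

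The simplest earlier treatment of the compactification that I know is that of Knieper and Peyerimhoff [KP], who write down the Green function explicitly. For the measures, they compute the Radon–Nikodym derivatives of the $(\Phi_p)_*\lambda_p$ as limits of Jacobians of maps between spheres [KP, §12]. This uses a uniform divergence theorem for geodesics, which rests on Jacobi tensor estimates and curvature bounds [KP, §3].

Both treatments use the fact that a non-flat $X$ has $h>0$, due to Ranjan and Shah [RS1] and Nikolayevsky [Ni].

### What is new

The contribution is the proof, which occupies Section 3 and has three steps.

1. The explicit Green function identifies the compactifications. Here I follow [KP] and claim no novelty.
2. Comparing nested balls, as in Nelson's proof of Liouville's theorem [Ne], gives $|\nabla\log u|\le h$ for every positive harmonic $u$. The functions $e^{-h\xi}$ attain equality, so they are minimal.
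3. A uniformly charged sphere has constant potential inside it. Letting the radius tend to infinity gives $\int e^{-hb_v}\,d\lambda_p(v)=1$, which identifies the harmonic measure.

Steps 2 and 3 both come from one flux formula, (2) below. They replace the Patterson construction and orthogonal group action of [Z], and the Jacobian computation and divergence theorem of [KP]. They also remove the dependence on [RS2]: the proof never needs to know that $\Phi_p$ is continuous, injective or surjective.

Section 4 proves that $h>0$ when $X$ is not flat, so that no work is hidden in that citation. A reader willing to quote this fact, as [Z] does, can skip it. Section 5 is not needed for Theorem 1. It shows that the other main results of [Z] also follow quickly.

## 2. Definitions and background

We use the maximum principle and the fact that a locally uniform limit of harmonic functions is harmonic, with locally uniform convergence of the gradients. Apart from textbook analysis and Riemannian geometry, only the two classical facts (A) and (B) below are quoted.

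### The compactifications

The *Busemann compactification* $\hat X$ is the closure of $X$ under the embedding
$$y\mapsto b_y=d(\cdot,y)-d(o,y),$$
in the topology of locally uniform convergence. Its boundary is $\partial\hat X=\hat X\setminus X$. The map $\Phi_p:S_pX\to\partial\hat X$ is the pointwise limit of the continuous maps $v\mapsto\gamma_v(r)\in\hat X$, so it is Borel.

Suppose that $X$ has a minimal positive Green function $G$, and put $k_y=G(\cdot,y)/G(o,y)$. The *Martin boundary* $\partial_\Delta X$ consists of the locally uniform limits of $k_{y_j}$ with $y_j\to\infty$. These limits are positive harmonic functions. Such a sequence $y_j$ converges to $k$ in the *Martin compactification* $X\cup\partial_\Delta X$ exactly when $k_{y_j}\to k$. Both compactifications are compact and metrizable.

A positive harmonic function is *minimal* if, whenever it is a sum of two positive harmonic functions, both are multiples of it. Harmonic measure is defined through the following general fact [An, Chapter II].

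**(A)** *There is a unique Borel measure $\mu$ on $\partial_\Delta X$ that is carried by the minimal functions and satisfies $\int k(x)\,d\mu(k)=1$ for all $x\in X$.*

The *harmonic measures* are $d\mu_p(k)=k(p)\,d\mu(k)$.

### Harmonic manifolds

We use harmonicity in its classical global form (see [Al], [B, Chapter 6], [S]), which [KP] takes as the definition.

**(B)** *For every $p\in X$, the map $\exp_p$ is a diffeomorphism. In polar coordinates about $p$ the volume element is $\Theta(r)\,dr\,d\lambda_p(v)$, where $\Theta$ depends on neither $p$ nor $v$.*

Thus every sphere of radius $r$ has area $\Theta(r)$, every ball of radius $r$ has volume $V(r)=\int_0^r\Theta$, and
$$\Delta_x d(x,y)=m(d(x,y)),\qquad m=\Theta'/\Theta .$$

Let $\gamma$ be a unit speed geodesic and $0<s<t$. By the triangle inequality, both
$$d(\cdot,\gamma(s))-d(\cdot,\gamma(t))\quad\text{and}\quad d(\cdot,\gamma(t))+d(\cdot,\gamma(-t))$$
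have a minimum at $\gamma(0)$. Taking Laplacians there gives $m(s)\ge m(t)\ge0$. So $m$ has a limit at infinity. By l'Hôpital's rule $V'/V$ has the same limit, which is therefore the entropy $h=\lim r^{-1}\log V(r)$:
$$m(r)\searrow h,\qquad (\log V)'(r)\to h\qquad(r\to\infty).\tag{1}$$

If $u$ is smooth near the sphere $\partial B_r(p)$, with outer normal $\nu$, then (B) gives the *flux formula*
$$\frac{d}{dr}\int_{S_pX}u(\gamma_v(r))\,d\lambda_p(v)=\frac1{\Theta(r)}\int_{\partial B_r(p)}\partial_\nu u .\tag{2}$$
For $u$ harmonic on $X$, the right side vanishes by the divergence theorem. Hence $u(p)$ is the average of $u$ over every sphere, and every ball, centred at $p$. This is Willmore's mean value property [W].

## 3. Proof of Theorem 1

Since $X$ is not flat, $h>0$ (Proposition 2 below).

### Step 1. The compactifications agree

By (1), $\Theta$ grows exponentially, so we may define
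$$g(r)=\int_r^\infty\frac{ds}{\Theta(s)} .$$
Since $\Theta g'=-1$, the function $g(d(\cdot,y))$ is harmonic away from $y$ and has flux $-1$ through each sphere about $y$. So it is a positive fundamental solution. It tends to zero at infinity, so by the maximum principle it is the minimal one. That is, $G(x,y)=g(d(x,y))$.

By l'Hôpital's rule, $\lim g'/g=\lim g''/g'=-\lim m=-h$. Therefore
$$\log k_y(x)+h\,b_y(x)=\int_{d(o,y)}^{d(x,y)}\Big(\frac{g'}{g}+h\Big)\,dr\longrightarrow0\qquad(y\to\infty).\tag{3}$$
The convergence is locally uniform in $x$, because the interval of integration has length at most $d(o,x)$.

Let $F$ be the identity on $X$, and put $F(\xi)=e^{-h\xi}$ for $\xi\in\partial\hat X$. By (3), whenever points $y_j\in X$ converge to $z\in\hat X$, they converge to $F(z)$ in the Martin compactification. Since $X$ is dense and both spaces are metrizable, a diagonal argument shows that $F$ is continuous. Its image is compact and dense, so $F$ is onto. It is injective because $h>0$. By compactness, $F$ is a homeomorphism.

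### Step 2. Every boundary point is minimal

Let $u>0$ be harmonic on $X$, and let $\delta=d(x,y)$. Since $B_R(x)\subset B_{R+\delta}(y)$, the mean value property gives
$$V(R)\,u(x)\le V(R+\delta)\,u(y).$$
Letting $R\to\infty$ and using (1), we get $u(x)\le e^{h\delta}u(y)$. Thus
$$|\nabla\log u|\le h.\tag{4}$$

A boundary point $k=\lim k_{y_j}$ attains equality everywhere, because
$$|\nabla\log k_{y_j}(x)|=|g'/g|\big(d(x,y_j)\big)\to h .$$
Suppose that $k=u_1+u_2$, with $u_1,u_2$ positive and harmonic. Then
$$\nabla\log k=\frac{u_1}{k}\,\nabla\log u_1+\frac{u_2}{k}\,\nabla\log u_2 .$$
At each point, this writes a vector of length $h$ as a proper convex combination of two vectors of length at most $h$. The three vectors must be equal. So $u_1/k$ and $u_2/k$ are constant, and $k$ is minimal.

### Step 3. The harmonic measure

Fix $p,x\in X$ and let $r>\delta=d(p,x)$. The sphere $\partial B_r(p)$ encloses $x$, so the flux of $G(x,\cdot)$ through it is $-1$. By (2), the average of $G(x,\cdot)$ over this sphere has derivative $-1/\Theta(r)=g'(r)$. Like $g(r)$, this average tends to zero as $r\to\infty$. It therefore equals $g(r)$, which is Newton's shell theorem:
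$$\int_{S_pX}\frac{g\big(d(x,\gamma_v(r))\big)}{g(r)}\,d\lambda_p(v)=1 .$$
Let $r\to\infty$. Since $(\log g)'\to-h$, the integrand tends to $e^{-hb_v(x)}$. It is at most $g(r-\delta)/g(r)$, which tends to $e^{h\delta}$. Bounded convergence gives
$$\int_{S_pX}e^{-hb_v(x)}\,d\lambda_p(v)=1\qquad\text{for all }x\in X.\tag{5}$$

Put $\sigma_p=(\Phi_p)_*\lambda_p$. For $\xi=\Phi_p(v)$ we have $b_v(x)=\xi(x)-\xi(p)$, so (5) reads
$$\int_{\partial\hat X}e^{-h\xi(x)}\,e^{h\xi(p)}\,d\sigma_p(\xi)=1\qquad\text{for all }x\in X.$$
Every $e^{-h\xi}$ is minimal by Step 2. So $e^{h\xi(p)}\,d\sigma_p(\xi)$ is the measure $\mu$ of (A). Hence $\mu_p=e^{-h\xi(p)}\mu=\sigma_p$. ∎

## 4. Zero entropy implies flatness

**Proposition 2** (Ranjan–Shah [RS1], Nikolayevsky [Ni]). *If $h=0$, then $X$ is flat.*

The proof uses Section 2 but not Section 3. Part (a) is Nikolayevsky's observation. Part (b) is a form of the dimension argument of Colding–Minicozzi [CM] and Li [L]. The idea of applying finite dimensionality to the ratio $V/\Theta$ comes from [RS1]. That paper uses squares of Busemann functions; we use differences of radial functions instead.

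We need some elementary facts about *exponential polynomials*, that is, finite sums $f(t)=\sum p_j(t)e^{z_jt}$ with polynomials $p_j$ and $z_j\in\mathbb C$. Call $f$ *trigonometric* if all $p_j$ are constant and all $z_j$ lie in $i\mathbb R$.

* **(E1)** A smooth function whose translates span a finite-dimensional space is an exponential polynomial. Indeed, this space is closed under $d/dt$, so the function solves a linear ODE with constant coefficients.
* **(E2)** If $a$ is trigonometric, there are $\tau_j\to\infty$ with $a(t+\tau_j)\to a(t)$ for all $t$. This is recurrence of a linear flow on a torus.
* **(E3)** An exponential polynomial of subexponential growth at $+\infty$ has at most polynomial growth there. One that is bounded on $\mathbb R$ is trigonometric.

To see (E3), write a nonzero $f$ as $e^{\alpha t}t^l(a(t)+o(1))$ for $t\to+\infty$. Here $\alpha=\max\operatorname{Re}z_j$, $l$ is the largest degree of a $p_j$ with $\operatorname{Re}z_j=\alpha$, and $a\not\equiv0$ is trigonometric. By (E2), $a$ does not tend to zero. So subexponential growth forces $\alpha\le0$. If $f$ is bounded, apply this also to $f(-t)$. All $z_j$ are then imaginary, and boundedness forces $l=0$.

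*Proof of Proposition 2.* **(a) The volume grows polynomially.** Fix a unit speed geodesic $\gamma$ and a parallel orthonormal frame of its normal bundle. Let $A_s(t)$ be the matrix solution of the Jacobi equation $A''+\mathcal RA=0$ with $A_s(s)=0$ and $A_s'(s)=I$. By (B),
$$\det A_s(t)=\theta(t-s),$$
where $\theta$ is a constant multiple of $\Theta$ on $[0,\infty)$ and $\theta(t)/t^{n-1}$ is smooth, even and positive.

The columns of all the $A_s$ lie in one finite-dimensional space of Jacobi fields. By multilinearity of the determinant, the translates of $\theta$ span a finite-dimensional space. Since $h=0$, (1) shows that $\theta$ grows subexponentially. By (E1) and (E3), $V(R)=O(R^D)$ for some $D$.

**(b) The harmonic functions of at most linear growth form a finite-dimensional space.** Let $E$ be an $N$-dimensional space of such functions. The quadratic form $Q_R(u)=\int_{B_R(o)}u^2$ is positive definite on $E$ for all $R\ge R_0$, say. Take a $Q_{2R}$-orthonormal basis $u_1,\dots,u_N$ of $E$.

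For $x\in B_R(o)$, the mean value property says that $u_i(x)$ is the inner product of $u_i$ with $\mathbf 1_{B_R(x)}/V(R)$ in $L^2(B_{2R}(o))$. Bessel's inequality gives $\sum_i u_i(x)^2\le1/V(R)$. Integrating over $B_R(o)$ gives $\sum_iQ_R(u_i)\le1$. By the arithmetic–geometric mean inequality for the eigenvalues of $Q_R$ relative to $Q_{2R}$,
$$\det Q_{2R}\ge N^N\det Q_R$$
in any fixed basis of $E$. On the other hand, $\det Q_R=O(R^{(D+2)N})$ by (a). Taking $R=2^jR_0$ and $j\to\infty$ yields $N\le2^{D+2}$.

**(c) The volume is Euclidean.** Put
$$q(t)=\frac1{\theta(t)}\int_0^t\theta,\qquad \psi(t)=\int_0^tq .$$
Then $q$ is smooth and odd with $q'(0)=1/n$, and $\psi$ is smooth and even. On $(0,\infty)$ we have $q=V/\Theta$ and $q'=1-mq$. Since $m$ is nonnegative and nonincreasing,
$$0\le m(r)V(r)\le\int_0^rm\Theta=\Theta(r).$$
Hence $0\le q'\le1$.

For each $y$, the smooth function $\psi(d(\cdot,y))$ has Laplacian $q'+mq=1$. So the functions
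$$\psi\big(d(\cdot,\gamma(s))\big)-\psi\big(d(\cdot,\gamma(0))\big),\qquad s\in\mathbb R,$$
are harmonic. They grow at most linearly, because $|\psi'(t)|\le|t|$. Their restrictions to $\gamma$ are $\psi(t-s)-\psi(t)$. By (b) and (E1), $\psi$ is an exponential polynomial. By (E3), the bounded function $q'=\psi''$ is trigonometric, and hence so is $q''$.

On $(0,\infty)$ we have
$$q''=-m'q-mq'\ge-m,$$
and $m\to0$. By (E2), $q''\ge0$ on all of $\mathbb R$. As $q''$ is odd, it vanishes. Thus $q(t)=t/n$, which gives $\theta(t)=t^{n-1}$.

**(d) The metric is flat.** The standard expansion
$$\theta(t)=t^{n-1}\big(1-\tfrac16\operatorname{Ric}(v,v)\,t^2+O(t^3)\big)$$
holds for every unit vector $v$, so $\operatorname{Ric}=0$. For $t>0$, the symmetric matrix $U=A_0'A_0^{-1}$ satisfies $U'+U^2+\mathcal R=0$ and $\operatorname{tr}U=(n-1)/t$. Taking traces gives
$$\operatorname{tr}U^2=\frac{n-1}{t^2}=\frac{(\operatorname{tr}U)^2}{n-1}.$$
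Equality in the Cauchy–Schwarz inequality forces $U=I/t$, so $\mathcal R=0$. Since $\gamma$ was arbitrary, $X$ is flat. ∎

## 5. Further consequences

In this section $X$ is not flat. If $y_j\to\xi\in\partial\hat X$, then $\nabla\log k_{y_j}\to-h\nabla\xi$ locally uniformly, by Step 1. Since $g'/g\to-h$, this says that
$$\nabla d(\cdot,y_j)\to\nabla\xi\quad\text{locally uniformly}.\tag{6}$$
In particular, the smooth function $\xi$ satisfies $|\nabla\xi|=1$.

**Corollary 3** (Ranjan–Shah [RS2]). *The map $\Phi_p:S_pX\to\partial\hat X$ is a homeomorphism, with inverse $\xi\mapsto-\nabla\xi(p)$. In particular, $\mu_p$ has full support.*

*Proof.* Since $b_v(\gamma_v(t))=-t$, we have $-\nabla b_v(p)=v$.

Conversely, let $\xi\in\partial\hat X$ and $v=-\nabla\xi(p)$. As $|\nabla\xi|=1$, the flow lines of $-\nabla\xi$ are geodesics, so $\xi(\gamma_v(t))=\xi(p)-t$. Because $\xi$ is 1-Lipschitz, it follows that $\xi-\xi(p)\le b_v$. The harmonic function $e^{-h(\xi-\xi(p))}-e^{-hb_v}$ is therefore nonnegative. It vanishes at $p$, so it vanishes identically, and $\xi=\Phi_p(v)$.

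The bijection $\xi\mapsto-\nabla\xi(p)$ is continuous because the functions $e^{-h\xi}$ are harmonic. By compactness it is a homeomorphism. ∎

Now let $M=X/\Gamma$ be a manifold of finite volume, with deck group $\Gamma$. A normalized *Patterson–Sullivan measure* is a $\Gamma$-equivariant family of measures $\nu_x$ on $\partial\hat X$, with $\nu_o$ a probability measure and $d\nu_x(\xi)=e^{-h\xi(x)}\,d\nu_o(\xi)$.

**Corollary 4** ([Z, Theorem 1.2]). *The family $(\mu_x)$ is the unique normalized Patterson–Sullivan measure.*

*Proof* (as in [Z]). The family $\mu_x=(\Phi_x)_*\lambda_x$ is equivariant under all isometries, so it is a Patterson–Sullivan measure.

For any such family $(\nu_x)$, the function $u(x)=\int e^{-h\xi(x)}\,d\nu_o(\xi)$ descends to a positive harmonic function on $M$. Multiply $\Delta\log u=-|\nabla\log u|^2$ by the square of a cutoff function $\chi$ and integrate by parts. This gives
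$$\int_M\chi^2|\nabla\log u|^2\le4\int_M|\nabla\chi|^2.$$
Since $M$ is complete with finite volume, we may let $\chi\nearrow1$ with the right side tending to zero. Thus $u\equiv1$, and $\nu_o=\mu$ by (A) and Step 2. ∎

**Corollary 5** ([Z, Corollary 1.3]). *The geodesic flow $\phi^t$ on $SM$ is topologically transitive.*

As in [Z], the outline is Eberlein's [E]. Here minimality replaces the continuity of stable Riccati solutions and the divergence theorem for geodesics used in [Z].

*Proof.* Write $v^+=\Phi_p(v)$ for $v\in S_pX$. We use two facts.

(i) *Let $x_j\to x$, $y_j\to\infty$ and $w\in S_xX$. The unit vector at $x_j$ pointing to $y_j$ tends to $w$ if and only if $y_j\to w^+$.* This follows from (6) and Corollary 3, by passing to subsequences along which $y_j$ converges in $\hat X$.

(ii) *If $y_j\to\xi\in\partial\hat X$ and $d(y_j,z_j)$ is bounded, then $z_j\to\xi$.* Indeed, for any limit point $\eta$ of $(z_j)$, the difference $\xi-\eta$ is bounded. So $e^{-h\eta}\le Ce^{-h\xi}$, and minimality gives $\eta=\xi$.

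Let $U,W\subset SX$ be nonempty open sets. The sets of endpoints $U^+$ and $\Omega=\Gamma W^+$ are open by Corollary 3, so they have positive measure. The family $\mu_x|_\Omega/\mu_o(\Omega)$ is a Patterson–Sullivan measure. By Corollary 4, $\Omega$ has full measure, so it meets $U^+$. After replacing $W$ by a $\Gamma$-translate, we have $v\in U$ and $w\in W$ with $v^+=w^+$.

By Poincaré recurrence there are $w_j\to w$, $t_j\to\infty$ and $\alpha_j\in\Gamma$ such that $w_j'=\alpha_j\phi^{t_j}w_j\to w$. By (i), the points $y_j=\gamma_{w_j}(t_j)$ tend to $w^+=v^+$. Let $x$ be the foot point of $v$, let $v_j\in S_xX$ point to $y_j$, and put $s_j=d(x,y_j)$. Then $v_j\to v$ by (i).

The vector $-\alpha_j\phi^{s_j}v_j$ is based at $\alpha_jy_j$, which tends to the foot point of $w$, and it points to $\alpha_jx$. The points $\alpha_jx$ stay at bounded distance from
$$\alpha_j\gamma_{w_j}(0)=\gamma_{-w_j'}(t_j),$$
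which tends to $(-w)^+$ by (i). By (ii) and then (i), $\alpha_j\phi^{s_j}v_j\to w$. So $\alpha_j\phi^{s_j}U$ meets $W$ for large $j$. ∎
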